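\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mdeg}{mdeg}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[The degree of a caustic by reflection]{A short proof of the Josse--P\`ene formula for the degree of a caustic by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josse and P\`ene computed the degree of the caustic by reflection of a complex plane curve, for arbitrary singularities and an arbitrary light source. We give a short, elementary proof of their formula in full generality. The caustic map has a canonical lift to a vector of rational functions, defined by three linear equations. The degree of the caustic is the number of poles of this vector minus the number of its zeros. In Legendre coordinates the equations are triangular, so the poles and zeros can be read off from one scalar function.
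\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $C\subset\PP^2(\CC)$ be an irreducible curve of degree $d\ge2$ and class $d^\vee$. Let $I=(1,i,0)$ and $J=(1,-i,0)$ be the cyclic points, and let $\ell_\infty=(IJ)$ be the line at infinity. We use the same letter for a nonzero constant vector and for the point it represents. Fix a source $S\in\PP^2\setminus\{I,J\}$. It may lie on $C$ or on $\ell_\infty$.

At a general point of $C$, reflect the line coming from $S$ in the tangent to $C$. If $\rho$ is an equation of the reflected ray and $\rho'$ is its derivative along $C$, the ray touches its envelope at the point $\rho=\rho'=0$. This defines the \emph{caustic map} on $C$. The closure of its image is the \emph{caustic} $\Sigma_S(C)$. The \emph{degree with multiplicity}, $\mdeg\Sigma_S(C)$, is the degree of the caustic map times the degree of $\Sigma_S(C)$. It is $0$ if the caustic is a point.

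Let $X$ be the normalization of $C$. Its points are the branches $B$ of $C$. For a branch $B$ we write $m$ for its centre, $T$ for its tangent line and $e$ for its multiplicity. We put
\[
n=i_m(B,T)>e,\qquad c=\#\bigl(\{I,J\}\cap T\bigr),
\]
where $i_m$ is the intersection number. Thus $c=2$ means $T=\ell_\infty$.

When $n=2e$, two more numbers are needed. Let $C'$ be any curve smooth at $m$ with $i_m(B,C')>2e$, and put
\[
\gamma_1=\min\bigl(i_m(B,C'),\,3e\bigr).
\]
If $\gamma_1<3e$, put $\gamma_2=\gamma_1-2e$. If $\gamma_1=3e$, let $C''$ be any curve smooth at $m$ with $i_m(B,C'')>3e$, and put
\[
\gamma_2=\min\bigl(i_m(B,C'')-2e,\,2e\bigr).
\]
We check in Section~\ref{sec:eval} that such curves exist and that their choice does not matter.

\begin{theorem}[Josse--P\`ene {\cite[Theorem 3]{JP}}]\label{main}
We have
\[
\mdeg\Sigma_S(C)=3d^\vee-\sum_{B\in X}w(B),
\]
where $w(B)$ is defined as follows.
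\begin{enumerate}
\item[(a)] If $S\notin T$ and $T=\ell_\infty$, then $w=n-e$ when $m\in\{I,J\}$, and $w=n-2e$ otherwise.
\item[(b)] If $S\notin T$ and $T\neq\ell_\infty$, then $w=0$ when $m\in(SI)\cup(SJ)$, and $w=\min(n-2e,0)$ otherwise.
\item[(c)] If $S\in T\setminus\{m\}$, then $w=n-2e$, $2n-2e$, $3n-3e$ for $c=0,1,2$ respectively, except that $w=\gamma_1$ when $c=1$ and $n=2e$.
\item[(d)] If $S=m$, then $w=n+c(n-e)$, except that $w=4e+\gamma_2$ when $c=2$ and $n=2e$.
\end{enumerate}
\end{theorem}

This is the formula of \cite{JP} with its terms listed branch by branch. In the notation of that paper, the sums of $w$ over the branches of types (a), (b), (c), (d) are respectively
\[
v_4\mathbf 1_{S\notin\ell_\infty},\qquad v_1,\qquad v_2+v_2',\qquad (v_3+v_3')\mathbf 1_{S\in C}.
\]
(Smooth points contribute nothing to (b).) Theorem 2 of \cite{JP} is the special case in which all branches at singular points have type (b). The other branches then have $e=1$, and $\gamma_1=3$, $\gamma_2=2$ whenever $n=2$.

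\subsection*{Previous work}
For a source at finite distance, Quetelet and Dandelin showed that the caustic is the evolute of the orthotomic, the locus of the mirror images of $S$ in the tangents of $C$. Brocard and Lemoyne stated without proof a degree formula for such a source and for curves with only ordinary nodes and cusps. See \cite{JP} for this history.

The only earlier proof of Theorem~\ref{main} that I know is that of \cite{JP}. It represents the caustic map by polynomials of degree $3(d-1)$, through an identity checked with symbolic computation software. It then determines their base points and applies B\'ezout's theorem. The contributions of the base points are found from Puiseux expansions of polars and of the Hessian, a generalized Pl\"ucker formula, and a computation of leading terms in fourteen cases.

Later papers treat the class of the caustic \cite{JPclass} and the birationality of the caustic map for a general source \cite{Cat,JPgen}. The degree formula in \cite{JPgen} is deduced from \cite{JP}. Uskova \cite{Us} treats the ellipse with a general source by Pl\"ucker's formulas. There are also short Chern class computations of the degree of the envelope of a family of lines \cite[Appendix A]{PRS}, \cite[\S2]{Pi}. To obtain Theorem~\ref{main} from those, one would still have to compute the base divisor and the ramification divisor of the family of reflected rays at every special branch.

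\subsection*{What is new}
The theorem is due to Josse and P\`ene. The contribution of this note is the proof, which rests on two observations.
\begin{itemize}
\item The caustic map has a canonical lift $P\in\CC(X)^3$, which depends linearly on the single function $h=\ell(I)\ell(J)/\ell(S)$. Here $\ell$ is an equation of the tangent line.
\item The poles of $P$ do not change when $I$ and $J$ slide along the lines joining them to $S$. Sliding removes every cancellation of leading terms, apart from the two exceptions in the statement. Both exceptions follow from one quadratic identity.
\end{itemize}
The proof uses no equation of $C$, Hessian, polar curve, Puiseux factorization, Pl\"ucker formula or machine computation, and no result of \cite{JP}. Besides basic facts on divisors on a smooth projective curve, it uses one classical theorem: the Gauss map of an irreducible complex plane curve of degree at least $2$ is birational onto the dual curve \cite[pp.~151--152]{Wa}.

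The definition of $P$ is an algebraic form of a classical construction. The caustic point is the second focus of the osculating conic that has one focus at $S$; see Laqui\`ere \cite{La}. The use of the Legendre transformation to describe the dual curve is also classical.

The proof occupies Sections~\ref{sec:lift}--\ref{sec:eval}. Section~\ref{sec:compl}, which the proof does not need, recovers the polynomial map of \cite{JP} by hand.

\section{A canonical lift of the caustic map}\label{sec:lift}

Let $K=\CC(X)$, and let $f\mapsto f'$ be a nonzero $\CC$-derivation of $K$. Let $M\in K^3$ represent the moving point of $C$. Let $\ell$ be a linear form with coefficients in $K$ representing the tangent line. Then $\ell(M)=\ell(M')=0$, and differentiation gives
\[
\ell'(M)=0,\qquad \ell''(M)=-\ell'(M')=\ell(M'').
\]
Since $C$ is not a line, the Wronskian $\det(M,M',M'')$ is nonzero, so $\ell(M'')\ne0$. Evaluating a linear relation among $\ell,\ell',\ell''$ successively on $M,M',M''$ now shows that these three forms are independent over $K$. Consequently $\ker\ell\cap\ker\ell'=KM$. Also $\ell(A)\neq0$ for every nonzero constant vector $A$, since otherwise $\ell'(A)=\ell''(A)=0$ as well.

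Put
\[
a=\ell(I),\qquad b=\ell(J),\qquad s=\ell(S),\qquad h=\frac{ab}{s}\neq0,
\]
and define the nonzero vector $P\in K^3$ by
\begin{equation}\label{defP}
\ell(P)=h,\qquad \ell'(P)=h',\qquad \ell''(P)=h''.
\end{equation}
If $\ell$ is multiplied by an element of $K^*$, then $h$ is multiplied by the same element. By the Leibniz rule, \eqref{defP} is replaced by an equivalent system. The same is true if the derivation is multiplied by an element of $K^*$. So \emph{the vector $P$ does not depend on the choice of $\ell$ or of the derivation}. It can also be computed in any basis of $\CC^3$.

\begin{lemma}\label{lift}
The map $[P]\colon X\to\PP^2$ is the caustic map.
\end{lemma}

\begin{proof}
Write $\ell=(\ell_1,\ell_2,\ell_3)$. The reflection in the tangent line is
\[
A\longmapsto A-\frac{2\,\ell(A)}{\ell_1^2+\ell_2^2}\,(\ell_1,\ell_2,0)
=A-\ell(A)\Bigl(\frac Ia+\frac Jb\Bigr).
\]
The image of $S$, multiplied by $-ab/s^2$, is
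\[
Q=\frac bs\,I+\frac as\,J-\frac{ab}{s^2}\,S .
\]
We see directly that $\ell(Q)=h$ and $\ell'(Q)=h'$. In particular $Q\notin KM$, and the reflected ray $\rho$ is spanned by $M$ and $Q$.

By \eqref{defP}, both $\ell$ and $\ell'$ vanish on $P-Q$, so $P-Q\in KM$. Differentiating the first two equations of \eqref{defP} gives $\ell(P')=\ell'(P')=0$, so $P'\in KM$. Hence $\rho(P)=\rho(P')=0$, and therefore $\rho(P)=\rho'(P)=0$. These two equations determine $[P]$: if $\rho$ and $\rho'$ were dependent, the ray would be a fixed line containing $C$.
\end{proof}

For a vector or linear form over $K$, let $\ord_B$ be the least order at $B$ of its coordinates. We use the convention $\ord_B0=\infty$. The pull-back under $[P]$ of a general line $\varphi=0$ is the divisor
\[
\sum_B\bigl(\ord_B\varphi(P)-\ord_BP\bigr)\,B .
\]
Its degree is $\mdeg\Sigma_S(C)$, also when $[P]$ is constant. The rational function $\varphi(P)$ has as many zeros as poles, so
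\[
\mdeg\Sigma_S(C)=-\sum_B\ord_BP .
\]
Likewise, the pencil of lines through $S$ is a line in the dual plane. Its pull-back under the birational Gauss map $[\ell]$ has degree
\[
d^\vee=\sum_B\sigma(B),\qquad\text{where }\ \sigma(B)=\ord_Bs-\ord_B\ell .
\]
Both sums are finite. Theorem~\ref{main} therefore follows from the local identity
\begin{equation}\label{goal}
3\sigma(B)+\ord_BP=w(B),
\end{equation}
which we now prove.

\section{The order of $P$ at a branch}\label{sec:local}

Fix $B$, write $\ord=\ord_B$, and put $r=n-e>0$. Let $O(k)$ denote any function of order at least $k$. For $u\in K^*$ vanishing at $B$ and $f\in K$, differentiating power series gives
\begin{equation}\label{der}
\ord\frac{df}{du}\ge\ord f-\ord u,\qquad\text{with equality if }\ord f\ne0 .
\end{equation}

Choose linear coordinates in which $m=(0,0,1)$ and $T=\{y=0\}$. Then $M=(x,y,1)$ with $\ord x=e$ and $\ord y=n$. Introduce the Legendre coordinates
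\[
p=\frac{dy}{dx},\qquad q=xp-y,\qquad\text{so that}\quad \frac{dq}{dp}=x .
\]
By \eqref{der}, $\ord p=r$ and $\ord q=n$. We take $\ell=(-p,1,q)$, so that $\sigma=\ord s$. For a nonzero constant vector $A$ we have $\ell(A)=A_2-A_1p+A_3q$. Hence
\begin{equation}\label{three}
\ord\ell(A)=
\begin{cases}
0&\text{if }A\notin T,\\
r&\text{if }A\in T\setminus\{m\},\\
n&\text{if }A=m.
\end{cases}
\end{equation}

Define the $\CC$-linear operator
\[
\Lambda f=\frac{d}{dx}\Bigl(\frac{df}{dp}\Bigr),
\qquad\text{and put}\qquad
\pi(f)=\min(0,\ord\Lambda f).
\]
We have $\Lambda1=\Lambda p=0$. By \eqref{der}, $\ord\Lambda f\ge\ord f-n$, with equality if $\ord f\notin\{0,r\}$. This gives two rules.
\begin{enumerate}
\item[(R1)] If $\ord f\notin\{0,r\}$, then $\pi(f)=\min(0,\ord f-n)$.
\item[(R2)] $\pi(f)$ is unchanged if $f$ is multiplied by a nonzero constant, or if an element of $\CC+\CC p+O(n)$ is added to $f$. In particular, we may add $\ell(A)$ for any constant vector $A$.
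\end{enumerate}

\begin{lemma}\label{order}
If $\ord h\notin\{0,r\}$, then $\ord P=\ord h-n$. If $\ord h\le n$, then $\ord P=\pi(h)$.
\end{lemma}

\begin{proof}
For the derivation $d/dp$ we have $\ell'=(-1,0,x)$ and $\ell''=(0,0,dx/dp)$. So \eqref{defP} reads
\[
-pP_1+P_2+qP_3=h,\qquad -P_1+xP_3=\frac{dh}{dp},\qquad P_3=\Lambda h .
\]
The matrix of this system is regular at $B$ and has determinant $1$. Hence
\[
\ord P=\min\Bigl(\ord h,\ \ord\frac{dh}{dp},\ \ord\Lambda h\Bigr).
\]
Let $k=\ord h$. If $k\notin\{0,r\}$, the three orders are $k$, $k-r$ and $k-n$, and both assertions follow. If $k\in\{0,r\}$, then $h$ is regular and at least one of $h$, $dh/dp$ has order $0$. Moreover, if $dh/dp$ has a pole, then $\Lambda h$ has a pole of higher order. So the minimum is $\min(0,\ord\Lambda h)=\pi(h)$.
\end{proof}

\section{Proof of the local identity}\label{sec:eval}

\subsection*{Type (a)}
Here $\sigma=0$. By \eqref{three}, $\ord h=n+r$ if $m\in\{I,J\}$, and $\ord h=2r$ otherwise. Lemma~\ref{order} gives $\ord P=n-e$ or $n-2e$ respectively. This is \eqref{goal}.

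\subsection*{Sliding the cyclic points}
For the other three types we have $\ord h\le n$. Indeed, if $c\le1$, then $\ord ab\le n$. If $c=2$, then $S\in T$, so $\ord s\ge r$, while $\ord ab\le n+r$ because $I\neq J$. By Lemma~\ref{order}, it remains to prove that
\[
3\sigma+\pi(h)=w .
\]

For constants $\lambda,\mu$, put $I^*=I+\lambda S$ and $J^*=J+\mu S$. These vectors are nonzero because the point $S$ differs from $I$ and $J$. We have
\[
h^*:=\frac{\ell(I^*)\,\ell(J^*)}{s}=h+\ell(\mu I+\lambda J+\lambda\mu S).
\]
So $\pi(h)=\pi(h^*)$ by (R2). We may take for $I^*$ any point of $(SI)\setminus\{S\}$, and for $J^*$ any point of $(SJ)\setminus\{S\}$. In each of the next three paragraphs we choose these points, read off $\ord h^*$ from \eqref{three}, and apply (R1).

\subsection*{Type (b)}
Here $\sigma=0$. Take $I^*=(SI)\cap T$ and $J^*=(SJ)\cap T$. If $m\in(SI)\cup(SJ)$, then one of these points is $m$, so $\ord h^*\geq n+r$ and $\pi(h)=0$. Otherwise $\ord h^*=2r$, and $\pi(h)=\min(0,2r-n)=\min(0,n-2e)$.

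\subsection*{Type (c)}
Here $\sigma=r$. Slide each cyclic point that lies on $T$ to $m$, and leave the others in place. Then $\ord h^*=cn-r$, which is $-r$, $e$ or $n+e$. This lies in $\{0,r\}$ only if $c=1$ and $n=2e$. Apart from that exception,
\[
3\sigma+\pi(h)=3r+\min\bigl(0,(c-1)n-r\bigr).
\]
For $c=0,1,2$ this equals $n-2e$, $2n-2e$, $3n-3e$ respectively.

\subsection*{Type (d)}
Here $\sigma=n$. Leave both cyclic points in place. Then $\ord h=cr-n<r$, and this is $0$ only if $c=2$ and $n=2e$. Apart from that exception,
\[
3\sigma+\pi(h)=3n+(cr-2n)=n+c(n-e).
\]

\subsection*{The two exceptions}
Now let $n=2e$, so that $r=e$. Rescale $y$ so that
\[
\gamma:=\ord(y-x^2)>2e ,
\]
where $\gamma=\infty$ is allowed. We may also assume that $\gamma\ne3e$. Indeed, if $y=x^2+\theta x^3+O(3e+1)$, then the linear change replacing $x$ by $x+\theta y/2$ makes $\gamma>3e$.

A curve that is smooth at $m$ and has intersection number greater than $e$ with $B$ is tangent to $T$. It is therefore locally a graph $y=\phi(x)$, and the intersection number is $\ord(y-\phi(x))$. For two such graphs, $\ord(\phi_1(x)-\phi_2(x))$ is a multiple of $e$ or is infinite. So if both intersection numbers exceed $je$, for an integer $j$, then they agree after truncation at $(j+1)e$. Taking $j=2,3$ shows that $\gamma_1$ and $\gamma_2$ do not depend on $C'$ and $C''$. The conic $y=x^2$ can serve as $C'$, and also as $C''$ when $\gamma>3e$. Thus
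\[
\gamma_1=\min(\gamma,3e),\qquad \gamma_2=\min(\gamma-2e,2e).
\]

Both exceptions follow from the identity
\[
\delta:=p^2-4q=(p-2x)^2+4(y-x^2).
\]
It shows that $\ord\delta=\gamma$. Indeed, $p-2x=d(y-x^2)/dx$. So $(p-2x)^2$ has order $2(\gamma-e)>\gamma$ if $\gamma$ is finite, and $\delta=0$ if $\gamma=\infty$.

\smallskip
\noindent\emph{Type (c) with $c=1$.} Up to nonzero constants, the two factors in the numerator of $h^*$ are $q$ and $1+O(e)$, and the denominator is $p\,(1+O(e))$. So $h^*$ is a nonzero constant multiple of
\[
\frac{4q}{p}+O(2e)=p-\frac{\delta}{p}+O(n).
\]
By (R2), $\pi(h)=\pi(\delta/p)$. Since $\ord(\delta/p)=\gamma-e>r$, rule (R1) gives
\[
3\sigma+\pi(h)=3e+\min(0,\gamma-3e)=\gamma_1 .
\]

\noindent\emph{Type (d) with $c=2$.} Up to a nonzero constant, $h=(p+\alpha q)(p+\beta q)/q$ for some $\alpha,\beta\in\CC$. This equals
\[
\frac{\delta}{q}+4+(\alpha+\beta)p+\alpha\beta q .
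\]
By (R2), $\pi(h)=\pi(\delta/q)$. Since $\ord(\delta/q)=\gamma-2e\notin\{0,e\}$, rule (R1) gives
\[
3\sigma+\pi(h)=6e+\min(0,\gamma-4e)=4e+\gamma_2 .
\]

This proves \eqref{goal} for every branch, and with it Theorem~\ref{main}. \qed

\section{Complements}\label{sec:compl}

\subsection*{The polynomial form of the caustic map}
Return to the original coordinates, with $S=(x_0,y_0,z_0)$. Let $F$ be an irreducible equation of $C$ and let $H_F$ be its Hessian determinant. Take $M=(x,y,1)$ and $\ell=(F_x,F_y,F_z)(M)$, and put
\[
N_S=\det(M,S,I)\det(M,S,J)=(xz_0-x_0)^2+(yz_0-y_0)^2 .
\]
In \cite{JP} the degree with multiplicity is defined through a polynomial map whose restriction to $C$ is
\[
\widetilde\Phi_{F,S}=-\frac{2H_FN_S}{(d-1)^2}\,M+abs\,S-s^2(bI+aJ).
\]
We show that
\begin{equation}\label{Phi}
\widetilde\Phi_{F,S}=-s^3P .
\end{equation}
Together with Lemma~\ref{lift}, this reproves \cite[Theorem 1]{JP}, which says that $\widetilde\Phi_{F,S}$ represents the caustic map. In particular the two definitions of $\mdeg$ agree.

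Use the derivation with $x'=-F_y$ and $y'=F_x$, and put
\[
\kappa=\ell'(M')=F_{xx}F_y^2-2F_{xy}F_xF_y+F_{yy}F_x^2 .
\]
Euler's identities, applied to the last row and then the last column of the Hessian matrix, give on $C$
\[
H_F=(d-1)^2\det\begin{pmatrix}F_{xx}&F_{xy}&F_x\\F_{xy}&F_{yy}&F_y\\F_x&F_y&0\end{pmatrix}=-(d-1)^2\kappa .
\]
The cross product $\ell\times\ell'$ is proportional to $M$ and has third coordinate $\kappa$, so it equals $\kappa M$. Pairing it with $S\times I$ and with $S\times J$ gives
\[
sa'-as'=\kappa\det(M,S,I),\qquad sb'-bs'=\kappa\det(M,S,J).
\]
Write $P=Q+\nu M$ with $\nu\in K$, as in the proof of Lemma~\ref{lift}. Comparing the derivative of $\ell'(Q)=h'$ with $\ell''(P)=h''$ gives $\nu\,\ell''(M)=\ell'(Q')$. Now $\ell''(M)=-\kappa$, and
\[
Q'=\Bigl(\frac bs\Bigr)'\Bigl(I-\frac as\,S\Bigr)+\Bigl(\frac as\Bigr)'\Bigl(J-\frac bs\,S\Bigr).
\]
Therefore
\[
-\kappa\nu=\ell'(Q')=2s\Bigl(\frac as\Bigr)'\Bigl(\frac bs\Bigr)'=\frac{2\kappa^2N_S}{s^3}.
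\]
Since $\kappa\ne0$, we obtain $-s^3P=2\kappa N_SM-s^3Q$, which is \eqref{Phi}.

\subsection*{Examples}
For a smooth conic we have $3d^\vee=6$, and every branch has $e=1$, $n=2$, $\gamma_1=3$ and $\gamma_2=2$.
\begin{itemize}
\item A circle lit from one of its finite points gives $6-2=4$. The caustic is a cardioid.
\item A parabola lit from a general point at infinity gives $6-3=3$. The caustic is Tschirnhaus's cubic.
\item An ellipse lit from a focus gives $6-2\gamma_1=0$. The caustic is the other focus.
\item A parabola lit along its axis gives $6-(4+\gamma_2)=0$. The caustic is its focus.
\end{itemize}
The last two examples are the models for the two exceptions in Theorem~\ref{main}.

\end{document}
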